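\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Z{\mathcal{Z}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Modifications]{Modifications of generalized balanced manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 53C55; Secondary 32J27, 32U40}

\keywords{Balanced manifold, strongly Gauduchon manifold, modification,
pluriharmonic current, regularization.}

\begin{abstract}
Let $f:\tilde M\to M$ be a modification of compact complex manifolds. We give a
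short proof that $M$ has a generalized balanced metric if and only if $\tilde M$
has one of the same kind, and that $f_*$ maps the cohomology classes of these
metrics on $\tilde M$ onto those on $M$. The tools are an integrable primitive
for positive pluriharmonic $(1,1)$-currents and one explicit smoothing kernel.
No inverse image of non-closed pluriharmonic currents, support theorem or
resolution of singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $\tilde M$ be compact connected complex manifolds of dimension
$n\geq2$, and let $f:\tilde M\to M$ be a modification with center $Y$ and
exceptional set $E$. Four kinds of hermitian metrics will be considered:

balanced (case K), superstrong Gauduchon (case WK),

strongly Gauduchon (case S), and Gauduchon (case PL).

\noindent
Each is defined by a linear condition on the $(n-1)$-th power of the fundamental
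form, and this power is then called a generalized balanced form (see Definition
\ref{def}). Our purpose is to give a new proof of the main result of
Alessandrini's paper \cite{A} (Theorems 4.1 and 4.3 and Proposition 5.1 there):

\smallskip
{\it In each of the four cases, $M$ has a generalized balanced form if and only if
$\tilde M$ has one. Every such form on $M$ is cohomologous to the direct image of
such a form on $\tilde M$.}
\medskip

The forms cannot just be carried across $f$, because an inverse image degenerates
along $E$ and a direct image is singular along $Y$. So one works with the
obstructions to their existence, which are positive $(1,1)$-currents.

Case K is due to Alessandrini and Bassanelli \cite{AB2,AB3,AB4}, and case S to
Popovici \cite{P}. In case PL, existence always holds \cite{G}. Case WK and the
unified statement are in \cite{A}. Two substantial results on
pluriharmonic (that is, $\ddb$-closed) positive currents lie behind these
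theorems. From $M$ to $\tilde M$, the support theorem of \cite{AB1} shows that an
obstruction is a divisor contained in $E$, and a cohomological argument then
excludes this divisor. Fu and Xia \cite{FX} have recently done the second step
with the negativity lemma, allowing $M$ to be singular. From $\tilde M$ to $M$,
one uses the theorem of \cite{AB3} that a positive pluriharmonic $(1,1)$-current
has a positive inverse image in the correct Aeppli class. Dinh and Sibony
\cite[Theorem 5.5]{DS2} construct inverse images between compact K\"ahler
manifolds; see also \cite[Section 2]{DNN} for the present state of this theory.
\medskip

We use neither result. Our starting point (Proposition \ref{gauge}) is that a
positive pluriharmonic $(1,1)$-current is, up to a smooth form, the
$(1,1)$-part of $d\sigma$ for an {\it integrable} $1$-form $\sigma$. The passage
from $M$ to $\tilde M$ (Theorem \ref{up}) follows at once, since an integrable
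$1$-form which is exact outside $E$ is closed.

For the opposite passage (Theorem \ref{down}) we stay on $M$ and smooth
$\sigma$. This produces forms in the Aeppli class of the current whose negative
parts are uniformly bounded and tend to zero in $L^1$ (Theorem \ref{reg}). Such an
error disappears when paired with the direct image of a smooth form, which has
integrable coefficients. Theorem \ref{reg} is modelled on Demailly's
regularization of {\it closed} currents \cite{D1,D2}, and kernels concentrated
near the diagonal were used on K\"ahler manifolds by Dinh and Sibony \cite{DS1}.
What we add is a kernel, obtained from a partition of unity, whose failure to be
closed is controlled by the growth of $\sigma$.

Theorem \ref{down} also keeps track of the cohomology class. This refinement was
obtained by Xiao, in case S in \cite{X1} and in case K in \cite{X2}; the latter
proof follows Toma \cite{To} and relies on \cite{AB3}. The statement about classes
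in the other direction (Proposition \ref{link}) comes from a one-line formula.
Section 6 contains an example and a further consequence of the proof. The
results of \cite{A} on blow-ups and on non-compact manifolds are not our subject.

\section{Preliminaries}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$. We fix an
arbitrary hermitian form $\omega$ on $X$, with volume form $dV$, distance $\dist$
and balls $B(x,t)$. Forms are smooth unless we say otherwise. Constants denoted by
$C$ or implied by $O(\cdot)$ may depend on the fixed data, but not on points of
$X$ or on the parameters $t,\eps$.

For positivity and plurisubharmonic functions we refer to \cite{D3}. A form is
strongly positive if at each point it is a sum of products of forms
$i\eta\wedge\overline\eta$ with $\eta$ of type $(1,0)$. In bidegrees $(1,1)$ and
$(n-1,n-1)$ all notions of positivity agree. The strictly positive
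$(n-1,n-1)$-forms are the $(n-1)$-th powers of hermitian forms \cite{Mi}. The
coefficients of a positive $(1,1)$-current $T$ are measures dominated by
$\mu_T:=T\wedge\omega^{n-1}$. In particular $\langle T,\Omega\rangle>0$ if
$T\neq0$ and $\Omega$ is strictly positive.

In bidegree $(p,p)$, Bott-Chern cohomology is the space of closed real forms
modulo the forms $i\ddb\psi$. Aeppli cohomology is the space of pluriharmonic real
forms modulo the forms $\de\overline\beta+\db\beta$. For a real $1$-current
$\sigma$ we put
$$D\sigma:=(d\sigma)^{1,1}=\de\sigma^{0,1}+\db\sigma^{1,0},$$
so that in bidegree $(1,1)$ the Aeppli-exact currents are the currents $D\sigma$.
We need two standard facts (see \cite{Sc}). These groups, like the de Rham groups,
are the same whether computed with forms or with currents. Moreover, integration is
a perfect pairing between $H_{BC}^{n-1,n-1}(X,\R)$ and $H_A^{1,1}(X,\R)$.

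\begin{defn}\label{def}
Fix one of the following cases, and let $\Z(X)$ be the space of real
$(n-1,n-1)$-forms $\Omega$ which satisfy the corresponding condition.
\begin{itemize}
\item[(K)] $d\Omega=0$.
\item[(WK)] $\de\Omega=\ddb\alpha$ for some $(n-1,n-2)$-form $\alpha$.
\item[(S)] $\Omega=\Psi^{n-1,n-1}$ for some closed real $(2n-2)$-form $\Psi$.
\item[(PL)] $\ddb\Omega=0$.
\end{itemize}
A {\it generalized balanced form} is a strictly positive element of $\Z(X)$. Two
real $(n-1,n-1)$-currents are {\it cohomologous} if their difference is Bott-Chern
exact in case K, or Aeppli exact in the other cases. We denote by $\Z_0(X)$ the
space of forms cohomologous to zero.
\end{defn}

{\bf Remarks.} a) These are the ``$(n-1)$-K\"ahler'' conditions of \cite{A}, with
the cohomology groups used there. In every case $\Z(X)$ contains $\Z_0(X)$ and all
closed real $(n-1,n-1)$-forms, and its elements are pluriharmonic.

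b) That $f:\tilde M\to M$ is a modification means that $f$ is holomorphic and maps
$\tilde M\setminus E$ biholomorphically onto $M\setminus Y$, where $Y$ and
$E=f^{-1}(Y)$ are proper analytic subsets. Clearly $f^*\Z(M)\subseteq\Z(\tilde M)$.
As $E$ and $Y$ have measure zero, $f_*$ takes integrable forms to integrable
forms, and $f_*f^*$ is the identity on forms.

\begin{prop}\label{smooth}
If $\tilde\Omega\in\Z(\tilde M)$, then $f_*\tilde\Omega$ is cohomologous to some
$\theta\in\Z(M)$.
\end{prop}

\begin{proof}
In cases K and PL, take a smooth representative of the Bott-Chern or Aeppli class
of $f_*\tilde\Omega$. In case WK, apply case K to the closed form
$\tilde\Omega-\db\alpha-\de\overline\alpha$. In case S, write $f_*\Psi=\Psi'+dR$,
with $\Psi'$ a closed real form and $R$ a real current, and take the components of
bidegree $(n-1,n-1)$.
\end{proof}

The next statement is the duality argument of \cite{Su,HL,Mi}.

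\begin{prop}\label{HB}
Let $\theta$ be a real $(n-1,n-1)$-form and $L$ a vector space of such forms. If
$\theta+L$ contains no strictly positive form, then there is a positive
$(1,1)$-current $T\neq0$ which vanishes on $L$ and satisfies
$\langle T,\theta\rangle\leq0$.
\end{prop}

\begin{proof}
The strictly positive forms are an open convex cone. By the Hahn-Banach theorem
there are a real current $T\ne0$ and a number $c$ such that $T\geq c$ on this cone
and $T\leq c$ on $\theta+L$. The first inequality forces $T$ to be positive and
$c\leq0$. The second one then gives the remaining assertions.
\end{proof}

We also include a proof of the following bound, which is due to Skoda \cite{Sk}.

\begin{prop}\label{skoda}
If $T$ is a positive pluriharmonic $(1,1)$-current on $X$, then
$\mu_T(B(x,t))\leq Ct^{2n-2}$ for all $x\in X$ and $t>0$.
\end{prop}

\begin{proof}
Take coordinates $z$ centered at $x$ and defined for $|z|<2$, uniformly in $x$,
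and a cut-off function $\chi$ in this ball with $\chi=1$ for $|z|\leq1$. For
$0<t<1$ let $v=\log(|z|^2+t^2)$. Then $T$ vanishes on
$i\ddb\big(\chi v\,(i\ddb v)^{n-2}\big)$. For $|z|\geq1$ this form is bounded
independently of $t$, and for $|z|\le1$ it equals $(i\ddb v)^{n-1}\geq0$. Hence
$\int_{|z|<1}T\wedge(i\ddb v)^{n-1}\leq C$. It remains to note that
$i\ddb v\geq(2t)^{-2}\,i\ddb|z|^2$ for $|z|<t$. Large radii are trivial.
\end{proof}

\section{Pluriharmonic currents on compact manifolds}

A solution of $D\sigma=T$ can be changed by any $du$. We choose the usual Coulomb
gauge $d^*\sigma=0$, and use two textbook facts \cite[Chapter 7]{Ta}. An elliptic
operator of order $2$ on $X$ has a pseudodifferential parametrix of order $-2$. A
pseudodifferential operator of order $-1$ on $X$ is given by an integrable kernel
which is $O(\dist(x,y)^{1-2n})$.

\begin{prop}\label{gauge}
For every real $1$-current $\sigma_0$ on $X$ there is a real distribution $u$ such
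that $\sigma:=\sigma_0-du$ has the following properties.
\begin{enumerate}
\item If $D\sigma_0=0$, then $\sigma$ is smooth.
\item If $D\sigma_0=T-\gamma$, with $T$ positive and pluriharmonic and $\gamma$
smooth, then $\sigma$ is integrable and
$$\int_{B(x,t)}|\sigma|\,dV\leq Ct^{2n-1}\qquad(x\in X,\ 0<t\leq1).$$
\end{enumerate}
\end{prop}

\begin{proof}
Solve $d^*du=d^*\sigma_0$, so that $d^*\sigma=0$. The operator $Q:=(D,d^*)$ has
injective symbol. Indeed, let $\xi\neq0$ and $s$ be real covectors with
$(\xi\wedge s)^{1,1}=0$, that is,
$\xi^{1,0}\wedge s^{0,1}=s^{1,0}\wedge\xi^{0,1}$. Then $s$ is a real multiple of
$\xi$, so $s=0$ if it is also orthogonal to $\xi$. Thus $Q^*Q$ is elliptic. If $G$
is a parametrix for it, then $GQ^*$ has order $-1$ and
$$\sigma=GQ^*(D\sigma_0,0)+\text{a smooth form}.$$
This proves (1). In case (2), it shows that $\sigma$ is integrable and that
$$|\sigma(x)|\leq C+C\int_X\dist(x,y)^{1-2n}\,d\mu_T(y)$$
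for almost every $x$. The integral of $\dist(\cdot,y)^{1-2n}$ over $B(x,t)$ is at
most $Ct^{2n}(t+\dist(x,y))^{1-2n}$, as one sees by treating separately
$\dist(x,y)\leq2t$ and $\dist(x,y)>2t$. By Fubini's theorem and Proposition
\ref{skoda},
$$\int_{B(x,t)}|\sigma|\,dV\leq Ct^{2n}
+Ct^{2n}\int_0^\infty\frac{\mu_T(B(x,\tau))}{(t+\tau)^{2n}}\,d\tau
\leq Ct^{2n-1}.\qedhere$$
\end{proof}

\begin{thm}\label{reg}
Let $T$ be a positive pluriharmonic $(1,1)$-current on $X$. For small $\eps>0$
there are smooth forms $T_\eps$ in the Aeppli class of $T$, converging weakly to
$T$ as $\eps\to0$, and Borel functions $\lambda_\eps$ such that
$$T_\eps\geq-\lambda_\eps\omega,\qquad 0\leq\lambda_\eps\leq C,\qquad
\int_X\lambda_\eps\,dV\leq C\eps.$$
\end{thm}

\begin{proof}
Write $T=\gamma+D\sigma$, with $\gamma$ smooth and $\sigma$ as in Proposition
\ref{gauge} (2). To smooth $\sigma$, take a finite atlas of holomorphic charts
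$z^j$ and a subordinate partition of unity $\chi_j$. Near the diagonal of
$X\times X$ put
$$h(x,y):=\sum_j\chi_j(x)\,|z^j(y)-z^j(x)|^2.$$
This function is smooth and comparable to $r^2$, where $r:=\dist(x,y)$.
\medskip

{\bf Claim.} The form $(i\ddb h)^n$ is at each point the sum of a strongly positive
form and a term $O(r^2)$, and $dh\wedge(i\ddb h)^n=O(r^3)$.
\medskip

{\it Proof of the Claim.} Fix $a\in X$ and coordinates $z$ centered at $a$. Near
$(a,a)$ use the coordinates $z=z(x)$ and $\zeta=z(y)-z(x)$, and write $O_k$ for a
smooth function vanishing to order $k$ at $(a,a)$. For each $j$ with
$a\in\operatorname{supp}\chi_j$ we have
$$z^j(y)-z^j(x)=L_j\zeta+q_j+O_3,\qquad\chi_j(x)=c_j+2\re\ell_j+O_2.$$
Here $L_j$ is an invertible matrix, $q_j$ is a $\C^n$-valued holomorphic quadratic
form in $(z,\zeta)$, and $\ell_j$ is a complex linear form in $z$. After a linear
change of $z$ we may assume $\sum c_j|L_j\zeta|^2=|\zeta|^2$. Then
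\begin{equation}\label{taylor}
h=|\zeta|^2+2\re\sum_j\langle c_jq_j+\ell_jL_j\zeta,\,L_j\zeta\rangle+O_4
=|w|^2+O_4,
\end{equation}
where $w:=\zeta+\sum_jL_j^*(c_jq_j+\ell_jL_j\zeta)$ is a {\it holomorphic} map
to $\C^n$. So at the points $(a,y)$ we have $d|w|^2=O(r)$ and
$$dh=d|w|^2+O(r^3),\qquad i\ddb h=i\ddb|w|^2+O(r^2).$$
By compactness these estimates are uniform in $a$. Now $(i\ddb|w|^2)^n$ is strongly
positive, and $d|w|^2\wedge(i\ddb|w|^2)^n=0$, being the pull-back of a
$(2n+1)$-form on $\C^n$. The Claim follows.
\medskip

Choose a smooth function $\rho\geq0$ on $\R$ with
$\int_{\C^n}\rho(|\zeta|^2)(i\ddb|\zeta|^2)^n=1$, supported so close to $0$ that
the $(n,n)$-form
$$\kappa_\eps:=\eps^{-2n}\rho(h/\eps^2)\,(i\ddb h)^n$$
has support in $\{r<\eps\}$. Since
$d\kappa_\eps=\eps^{-2n-2}\rho'(h/\eps^2)\,dh\wedge(i\ddb h)^n$, the Claim gives
\begin{equation}\label{kernel}
\kappa_\eps=\text{a strongly positive form}+O(\eps^{2-2n}),\qquad
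d\kappa_\eps=O(\eps^{1-2n}).
\end{equation}

Let $p_1,p_2$ be the projections of $X\times X$, and put
$A_\eps\alpha:=p_{1*}(\kappa_\eps\wedge p_2^*\alpha)$. This operator takes currents
to smooth forms of the same bidegree. By \eqref{taylor}, at the points $(a,y)$ the
form $\kappa_\eps$ differs by $O(\eps^{1-2n})$ from
$\eps^{-2n}\rho(|\zeta|^2/\eps^2)(i\ddb|\zeta|^2)^n$, which is the kernel of an
ordinary convolution in the coordinates $z$. Hence $A_\eps\alpha=\alpha+O(\eps)$
for smooth $\alpha$. As $\kappa_\eps=O(\eps^{-2n})$, the operators $A_\eps$ are
uniformly bounded on $L^1$, and therefore $A_\eps\sigma\to\sigma$ in $L^1$.

Define $T_\eps:=\gamma+D(A_\eps\sigma)$. These forms lie in the Aeppli class of $T$
and converge weakly to $T$. Since $d$ commutes with $p_{1*}$ and $p_2^*$,
$$T_\eps=A_\eps T+(\gamma-A_\eps\gamma)
+\big(p_{1*}(d\kappa_\eps\wedge p_2^*\sigma)\big)^{1,1}.$$
The strongly positive part of $\kappa_\eps$ contributes a positive form to
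$A_\eps T$. So \eqref{kernel} gives $T_\eps\geq-\lambda_\eps\omega$ with
$$\lambda_\eps(x):=C\Big(\eps^{2-2n}\mu_T(B(x,\eps))+\eps
+\eps^{1-2n}\int_{B(x,\eps)}|\sigma|\,dV\Big).$$
This is uniformly bounded by Propositions \ref{skoda} and \ref{gauge}. By Fubini's
theorem its integral is at most
$C(\eps^2\mu_T(X)+\eps+\eps\|\sigma\|_{L^1})$.
\end{proof}

\section{Modifications of compact manifolds}

From now on $f:\tilde M\to M$ is a modification of compact connected complex
manifolds of dimension $n\geq2$, and one of the four cases of Definition \ref{def}
is fixed.

\begin{thm}\label{up}
If $M$ has a generalized balanced form, then so has $\tilde M$.
\end{thm}

\begin{proof}
Let $\Omega$ be such a form on $M$, and suppose that $\tilde M$ has none. By
Proposition \ref{HB} with $\theta=0$, some positive current $T\neq0$ vanishes on
$\Z(\tilde M)$. Then $\langle f_*T,\Omega\rangle=\langle T,f^*\Omega\rangle=0$, so
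the positive current $f_*T$ is zero.

Since $T$ vanishes on all closed $(n-1,n-1)$-forms, it is pluriharmonic, and its
Aeppli class is zero by duality. Thus $T=D\sigma$, and we may take $\sigma$
integrable by Proposition \ref{gauge} (2). On $M$ we have $D(f_*\sigma)=f_*T=0$.
So Proposition \ref{gauge} (1) gives $f_*\sigma=\alpha+du$, with $\alpha$ smooth
and $D\alpha=0$.

The integrable form $\sigma-f^*\alpha$ equals $d(f^*u)$ on $\tilde M\setminus E$.
By Proposition \ref{remov} below it is closed on $\tilde M$. Hence
$T=D\sigma=f^*D\alpha=0$, a contradiction.
\end{proof}

\begin{prop}\label{remov}
Let $E$ be a proper analytic subset of $X$, and let $\sigma$ be an integrable real
$1$-form on $X$. If $\sigma=du$ on $X\setminus E$ for a real distribution $u$, then
$d\sigma=0$ on $X$.
\end{prop}

\begin{proof}
A distribution with integrable gradient is a function of class $W^{1,1}_{loc}$,
and its truncations $u_N:=\max(-N,\min(u,N))$ satisfy
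$du_N=\mathbf 1_{\{|u|<N\}}\sigma$ on $X\setminus E$ (see \cite{Ma}).

The set $E$ has zero Hausdorff measure in dimension $2n-1$. Cover it by finitely
many balls $B(x_i,r_i)$ with $x_i\in E$ and $\sum r_i^{2n-1}<1/k$. Let $\eta_k$ be
the product of smooth functions with values in $[0,1]$ which vanish on
$B(x_i,r_i)$, equal $1$ outside $B(x_i,2r_i)$ and have gradient $O(1/r_i)$. Then
$\eta_k\to1$ outside $E$ and $\|d\eta_k\|_{L^1}\leq C/k$. On the whole of $X$,
$$d(\eta_ku_N)=\eta_k\mathbf 1_{\{|u|<N\}}\sigma+u_N\,d\eta_k.$$
Letting first $k\to\infty$ and then $N\to\infty$, we obtain $\sigma$ as a limit in
$L^1$ of closed currents.
\end{proof}

We turn to the converse, which we prove together with a statement about classes.

\begin{thm}\label{down}
If $\tilde\Omega$ is a generalized balanced form on $\tilde M$, then
$f_*\tilde\Omega$ is cohomologous to a generalized balanced form on $M$.
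\end{thm}

\begin{proof}
Let $\theta\in\Z(M)$ be cohomologous to $\Theta:=f_*\tilde\Omega$ (Proposition
\ref{smooth}). We look for a strictly positive form in $\theta+\Z_0(M)$. By
Proposition \ref{HB} it suffices to show that $\langle T,\theta\rangle>0$ for every
positive $(1,1)$-current $T\neq0$ which vanishes on $\Z_0(M)$.
\medskip

{\it Case K.} Here $T$ is pluriharmonic; take $T_\eps$ and $\lambda_\eps$ from
Theorem \ref{reg}. The form $\Theta$ is integrable. By compactness
$\tilde\Omega\geq cf^*\omega^{n-1}$ for some $c>0$, so $\Theta\geq c\,\omega^{n-1}$.
The pairing of Aeppli and Bott-Chern classes does not depend on the
representatives, and $T_\eps+\lambda_\eps\omega\geq0$. Therefore
\begin{align*}
\langle T,\theta\rangle=\int_MT_\eps\wedge\Theta
&=\int_M(T_\eps+\lambda_\eps\omega)\wedge\Theta
-\int_M\lambda_\eps\,\omega\wedge\Theta\\
&\geq c\int_MT_\eps\wedge\omega^{n-1}-\int_M\lambda_\eps\,\omega\wedge\Theta.
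\end{align*}
The functions $\lambda_\eps$ are uniformly bounded and tend to $0$ in measure, so
the last integral tends to $0$ by dominated convergence. Hence
$\langle T,\theta\rangle\geq c\,\mu_T(M)>0$.
\medskip

{\it Cases WK, S and PL.} Here $T$ vanishes on all forms
$\de\overline\beta+\db\beta$, so it is closed, and we can use its potentials as in
\cite{P}. Write $T=\gamma+i\ddb\varphi$, with $\gamma$ smooth and closed and
$\varphi$ locally the sum of a plurisubharmonic function and a smooth one. The
function $\varphi\circ f$ is of the same kind, and is not identically $-\infty$ on
any open set. Thus $\tilde T:=f^*\gamma+i\ddb(\varphi\circ f)$ is a positive
current. It is non-zero because $f_*\tilde T=T$. Since $\theta$ and $\tilde\Omega$
are pluriharmonic and $\gamma$ is closed,
$$\langle T,\theta\rangle=\int_M\gamma\wedge\theta=\int_M\gamma\wedge\Theta
=\int_{\tilde M}f^*\gamma\wedge\tilde\Omega
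=\langle\tilde T,\tilde\Omega\rangle>0.\qedhere$$
\end{proof}

\section{Link between the forms on $M$ and $\tilde M$}

Theorem \ref{up} says nothing about the class of the form it produces. That class
can be corrected afterwards.

\begin{prop}\label{link}
For every generalized balanced form $\Omega$ on $M$ there is a generalized balanced
form $\Gamma$ on $\tilde M$ such that $f_*\Gamma$ is cohomologous to $\Omega$.
\end{prop}

\begin{proof}
Take $\tilde\Omega$ from Theorem \ref{up}, and $\theta\in\Z(M)$ cohomologous to
$f_*\tilde\Omega$. Choose $c>0$ so small that $\Omega-c\theta$ is positive, and put
$$\Gamma:=c\,\tilde\Omega+f^*(\Omega-c\theta).$$
This is a strictly positive element of $\Z(\tilde M)$, and
$f_*\Gamma-\Omega=c(f_*\tilde\Omega-\theta)$.
\end{proof}

This completes the proof of the result stated in the Introduction. With Theorem
\ref{down}, it shows that $f_*$ maps the cone of classes of generalized balanced
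forms on $\tilde M$ onto the corresponding cone of $M$.
\medskip

{\bf Remark.} Proposition \ref{smooth} and the formula for $\Gamma$ work in every
bidegree $(p,p)$, provided that both $\Omega$ and $\tilde\Omega$ are given. So for
compact manifolds the hypothesis $p>\dim Y$ can be dropped from
\cite[Theorem 5.2]{A}.

\section{Examples and remarks}

{\bf 6.1} The functions $\lambda_\eps$ in Theorem \ref{reg} cannot in general tend
to zero uniformly. Let $X$ be the blow-up of $\P_2$ at a point, and let $T$ be the
current of integration on the exceptional curve $F$. Every smooth form in the
Aeppli class of $T$ has integral $-1$ over $F$. This is why the integrability of
$\Theta$ matters in the proof of Theorem \ref{down}.
\medskip

{\bf 6.2} In case K, that proof uses nothing about $f$ beyond the properties of
$\Theta$. It shows that {\it every closed $(n-1,n-1)$-current $\Theta$ on $M$ with
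integrable coefficients and with $\Theta\geq c\,\omega^{n-1}$, $c>0$, is Bott-Chern
cohomologous to a balanced form.}

For instance, let $g:N\to M$ be a surjective holomorphic map from a compact
connected manifold of dimension $m$ with a balanced metric $\omega_N$, and put
$\Theta:=g_*\omega_N^{m-1}$. This closed current is integrable, because the
preimage of the critical values has measure zero and elsewhere $\Theta$ is given by
integration along the fibres. From
$\omega_N^{m-1}\geq c\,g^*\omega^{n-1}\wedge\omega_N^{m-n}$ we get
$\Theta\geq c\,v\,\omega^{n-1}$, where $v(x):=\int_{g^{-1}(x)}\omega_N^{m-n}$ at
regular values $x$. By Lelong's lower bound for the volume of analytic sets in a
ball \cite[Chapter III]{D3}, $v$ is bounded away from zero. Hence $M$ is balanced.
For submersions this is a result of Michelsohn \cite{Mi}.

\end{document}
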